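\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,esint}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Optimal estimates for segregation with nonlinear diffusion]{Optimal uniform estimates for the segregation of populations with fully nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Gause--Lotka--Volterra system driven by the minimal Pucci operator, with competition rate $1/\e$ and any number of species. We prove that its solutions are Lipschitz up to the boundary, uniformly in $\e$. They converge to a unique segregated state at the rate $\e^{1/3}|\log\e|^{2/3}$, and this rate, logarithm included, is optimal. The limit has a $C^{1,\gamma}$ expansion at every free boundary point, and in the plane its singular points are isolated. The Lipschitz estimate holds for all uniformly elliptic operators that lie below a multiple of the Laplacian. For the maximal Pucci operator it can fail in every dimension $n\ge4$.
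\end{abstract}

\maketitle

\section{Introduction}

Populations that diffuse in a common territory and compete strongly tend to occupy disjoint regions. This paper is about the stationary model
\begin{equation}\label{P}
\Mm(u_i^\e)=\frac1\e\,u_i^\e\sum_{j\ne i}u_j^\e\quad\text{in }\Omega\subset\R^n,\qquad i=1,\dots,d,
\end{equation}
where $u_i^\e\ge0$ is the density of the species $i$, $1/\e$ is the competition rate, and $\Mm$ is the minimal Pucci operator. As $\e\to0$ one is led to the free boundary problem
\begin{equation}\label{L}
u_i\ge0,\qquad u_iu_j=0\ \ (i\ne j),\qquad \Mm(u_i)\ge0,\qquad \Mm(\widehat u_i)\le0,
\end{equation}
where $\widehat u_i:=u_i-\sum_{j\neq i}u_j$.

For the Laplacian, Conti, Terracini and Verzini \cite{CTV} proved H\"older bounds independent of $\e$, and Lipschitz bounds for two species. Caffarelli, Karakhanyan and Lin \cite{CKL} showed that the free boundary is smooth outside a set of dimension $n-2$. Wang and Zhang \cite{WZ} obtained uniqueness and convergence results, and uniform Lipschitz bounds for many species. Soave and Zilio \cite{SZ} proved local Lipschitz bounds by blow-up and monotonicity formulas. Recently Z.~Zhang \cite{Z} treated asymmetric competition, up to the boundary. The last two papers allow reaction terms and further exponents in the interaction, which we do not consider.

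System \eqref{P} was introduced by Quitalo \cite{Q}. She proved existence, a uniform interior $C^\alpha$ bound for some small $\alpha$, and convergence along subsequences to solutions of \eqref{L}. Her main theorem states that the \emph{limit} is locally Lipschitz. For two species, Caffarelli, Patrizi, Quitalo and Torres \cite{CPQT} constructed globally Lipschitz solutions of the limit problem and proved that the regular part of the free boundary is $C^{1,\alpha}$. Casey, Mihaila, Soria-Carro and Torres-Latorre \cite{CMST} extended this to the parabolic two-species problem, and proved differentiability at singular points. These two papers replace \eqref{P} by a scalar regularization. Uniform Lipschitz bounds for a scalar two-phase singular perturbation with fully nonlinear diffusion are proved in \cite{NST}. To our knowledge, the H\"older bound of \cite{Q} has remained the best uniform estimate for \eqref{P}, even when $d=2$.

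Our goal is to obtain the optimal estimates for \eqref{P} itself. We prove that $u^\e$ is uniformly Lipschitz up to the boundary. The proof uses neither concavity of the operator nor any cancellation between the equations, so the species may have different operators and asymmetric, variable competition coefficients. We then find the exact rate of convergence to the limit. It carries a logarithmic factor, which is absent for two species with linear diffusion. Next, we improve the linear growth bound of \cite{Q} to a first order expansion with a uniform H\"older remainder, for any number of species, and we describe the free boundary in the plane. Finally, we show that the Lipschitz estimate does not extend to all uniformly elliptic operators.

Two questions are left open. We do not bound the size of the singular set when $n\ge3$; as noted in \cite{CMST}, the analogous problem is open even for a single fully nonlinear equation. Also, our counterexample requires $n\ge4$, and we do not decide what happens for general operators when $n=2,3$.

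Section \ref{s:main} contains the statements and the known results that we use. The Lipschitz estimate is proved in Section \ref{s:lip}, and the rate of convergence in Section \ref{s:rate}. Section \ref{s:fb} deals with the free boundary and Section \ref{s:ex} with the counterexample. A monotonicity formula and two barrier arguments are postponed to the appendices.

\section{Main results. Background and notation}\label{s:main}

Throughout, $n,d\ge2$ and $0<\lambda\le\Lambda$. If $e_k$ are the eigenvalues of a symmetric matrix $M$, then
\[
\Mm(M)=\lambda\sum_{e_k>0}e_k+\Lambda\sum_{e_k<0}e_k,\qquad \Mp(M)=-\Mm(-M).
\]
We call $F$ \emph{uniformly elliptic} if $F(0)=0$ and $\Mm(M-N)\le F(M)-F(N)\le\Mp(M-N)$ for all $M,N$. We write $F(u)$ for $F(D^2u)$. Solutions are continuous viscosity solutions, and densities are nonnegative.

The first theorem concerns the more general system
\begin{equation}\label{S}
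F_i(u_i)=f_i:=\frac1\e\,u_i\sum_{j\ne i}a_{ij}(x)\,u_j^q\quad\text{in }\Omega,\qquad i=1,\dots,d.
\end{equation}
Here $q>0$, the $F_i$ are uniformly elliptic, and $a_{ij}\in C(\overline\Omega)$ with $1\le a_{ij}\le\bar a$. We assume that there are $\kappa_i\in[\lambda,\Lambda]$ such that
\begin{equation}\tag{H}\label{H}
F_i(M)\le\kappa_i\tr M\qquad\text{for all }M\text{ and all }i.
\end{equation}
This holds for $\Mm$. After a linear change of variables, it also holds whenever the $F_i$ all equal one concave operator: take a supporting hyperplane at $0$.

We say that $(\Omega,\phi)$ is \emph{admissible} if $\Omega$ is a bounded $C^2$ domain, $0\le\phi_i\in C^{1,\alpha}(\partial\Omega)$ for some $\alpha\in(0,1)$, and $\phi_i\phi_j=0$ for $i\ne j$.

\begin{theorem}[Uniform Lipschitz regularity]\label{T1}
Assume \eqref{H}, and let $u$ solve \eqref{S} for some $\e>0$.
\begin{enumerate}
\item If $\Omega=B_1$, then $\max_i\|\nabla u_i\|_{L^\infty(B_{1/2})}\le C\max_i\|u_i\|_{L^\infty(B_1)}$.
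\item If $(\Omega,\phi)$ is admissible, $u_i\in C(\overline\Omega)$ and $u_i=\phi_i$ on $\partial\Omega$, then
\[
\max_i\|u_i\|_{C^{0,1}(\overline\Omega)}\le C\max_i\|\phi_i\|_{C^{1,\alpha}(\partial\Omega)}.
\]
\end{enumerate}
The constant depends only on $n,d,\lambda,\Lambda,q,\bar a$, and in (2) also on $\Omega$ and $\alpha$.
\end{theorem}

No uniform modulus of continuity for $\nabla u_i$ is possible, because the limit densities have corners along the free boundary.

\begin{theorem}[Sharp rate of convergence]\label{T2}
Let $(\Omega,\phi)$ be admissible.
\begin{enumerate}
\item Problem \eqref{L} has exactly one solution $u$, continuous in $\overline\Omega$, with boundary values $\phi$. Every solution $u^\e$ of \eqref{P} with these boundary values satisfies
\[
\max_i\|u_i^\e-u_i\|_{L^\infty(\Omega)}\le C\,\e^{1/3}|\log\e|^{2/3},\qquad 0<\e\le\tfrac12,
\]
with $C$ independent of $\e$.
\item For every $n\ge2$ and $\lambda<\Lambda$ there are admissible data, with $d=2$, and solutions $u^\e$ for which the left-hand side is at least $c\,\e^{1/3}|\log\e|^{2/3}$ for some $c>0$ and all small $\e$.
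\end{enumerate}
\end{theorem}

For vectors of densities we use the norm $|u|=\sum_i|u_i|$. Given $i\ne j$ and $p\in\R^n$, let $P^{ij}_p(x)\in\R^d$ have $i$-th component $(p\cdot x)^+$, $j$-th component $(p\cdot x)^-$, and all other components zero.

\begin{theorem}[Regularity at the free boundary]\label{T3}
There are $\gamma\in(0,1)$ and $C$, depending only on $n,d,\lambda,\Lambda$, with the following property. Let $u\not\equiv0$ be a locally uniform limit, as $\e\to0$, of solutions of \eqref{P} in a domain $\Omega$, and let $Z=\{u=0\}$.
\begin{enumerate}
\item If $x_0\in Z$ and $\overline B_R(x_0)\subset\Omega$, there are $i\ne j$ and $p\in\R^n$ such that
\[
|u(x)-P^{ij}_p(x-x_0)|\le C\Big(\frac{|x-x_0|}{R}\Big)^{1+\gamma}\sup_{B_R(x_0)}|u|\qquad\text{in }B_R(x_0).
\]
We call $x_0$ \emph{regular} if $p\ne0$, and \emph{singular} if $p=0$.
\item Near a regular point only $u_i$ and $u_j$ are present, $u_i-u_j$ is $C^{1,\gamma}$ with nonzero gradient, and $Z$ is a $C^{1,\gamma}$ hypersurface. Regular points are dense in $\Omega\cap\partial\{|u|>0\}$.
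\item If $n=2$, the singular points form a discrete subset of $\Omega$. Near each of them, $Z$ consists of finitely many arcs that end at that point.
\end{enumerate}
\end{theorem}

\begin{theorem}[Failure for the maximal operator]\label{T4}
Let $n\ge4$, $0<\beta<1$ and $\Lambda\ge(1+8/\beta)\lambda$. There are solutions $0\le u_1^\e,u_2^\e\le1$ of
\[
\Mp(u_1^\e)=\Mp(u_2^\e)=\frac1\e\,u_1^\e u_2^\e\quad\text{in }B_1
\]
that converge locally uniformly, along a sequence $\e\to0$, to a pair $(u_1,u_2)$ with $u_1(0)=0$ and $u_1(t,0,\dots,0)\ge t^\beta$ for $0<t<1$.
\end{theorem}

Thus \eqref{H} cannot be dropped from Theorem \ref{T1}, and without it even the limit need not be Lipschitz. Sublinear homogeneous profiles also occur in the anisotropic two-phase problems of \cite{ST,FR}, where the two phases have different linear operators.

\subsection{Background}
We use freely the maximum and comparison principles, the Hopf lemma, the Krylov--Safonov theory and stability under uniform limits; see \cite{CC,GT}. Solutions of \eqref{P}, and of its analogue for $\Mp$, are $C^2$ in the interior. A continuous function satisfies $\Delta v\ge g$, with $g$ continuous, in the viscosity sense if and only if it does in the sense of distributions. We also need the following facts.

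\smallskip
\noindent\emph{Gradient estimates.} Let $F$ be uniformly elliptic and $F(v)=f$, with $f$ continuous and bounded. Then $v$ is $C^1$ in the interior. If $v\ge0$ in $B_r(x)$, the Harnack inequality and the $C^{1,\alpha}$ estimate \cite{CC} give
\begin{equation}\label{E1}
|\nabla v(x)|\le C\Big(\frac{v(x)}r+r\|f\|_{L^\infty(B_r(x))}\Big).
\end{equation}
If the equation holds in a bounded $C^2$ domain $\Omega$ and $v=\phi\in C^{1,\alpha}$ on $\partial\Omega$, then $v\in C^1(\overline\Omega)$ by \cite{SS}. Moreover, there is $r_\Omega>0$ such that for $z\in\partial\Omega$ and $r\le r_\Omega$,
\begin{equation}\label{E2}
\|\nabla v\|_{L^\infty(\Omega\cap B_{r/2}(z))}\le C\Big(\frac{\|v\|_{L^\infty(\Omega\cap B_r(z))}}r+\|\phi\|_{C^{1,\alpha}(\partial\Omega)}+r\|f\|_{L^\infty(\Omega\cap B_r(z))}\Big).
\end{equation}

\noindent\emph{Existence.} Let $\Omega$ be a bounded $C^2$ domain, $0\le V\in C(\overline\Omega)$, and let $\phi\ge0$ be H\"older continuous. The problem $\mathcal M^\pm(y)=Vy$, $y=\phi$ on $\partial\Omega$, has a unique solution. It satisfies $0\le y\le\max\phi$ and a global H\"older bound that depends on $V$ only through $\|V\|_{L^\infty}$. Schauder's theorem then gives solutions of \eqref{P}, as in \cite[Section 3]{Q}. If the data are invariant under a group of orthogonal maps, uniqueness allows us to apply Schauder's theorem within the invariant functions.

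\smallskip
\noindent\emph{The Friedland--Hayman inequality} \cite{FH}. Let $n\ge3$, and let $E\subset\partial B_1$ be a nonempty open set, with normalized measure $|E|\in(0,1]$ and first Dirichlet eigenvalue $\lambda_1(E)$. Define $\nu(E)\ge0$ by $\nu(E)(\nu(E)+n-2)=\lambda_1(E)$. Then
\begin{equation}\label{FH}
\nu(E)\ge2(1-|E|).
\end{equation}

\noindent\emph{The Alt--Caffarelli--Friedman formula} \cite{ACF}, \cite[Chapter 2]{PSU}. Let $v_1,v_2\ge0$ be continuous and subharmonic, with $v_1v_2=0$ and $v_1(0)=v_2(0)=0$. Then
\begin{equation}\label{ACF}
J(r)=\frac1{r^4}\int_{B_r}\frac{|\nabla v_1|^2}{|x|^{n-2}}\int_{B_r}\frac{|\nabla v_2|^2}{|x|^{n-2}}
\end{equation}
is nondecreasing. If $J$ is a positive constant, then $v_1=a(x\cdot e)^+$ and $v_2=b(x\cdot e)^-$ for some $a,b>0$ and $|e|=1$.

\smallskip
\noindent\emph{Flat transmission problems} \cite{DFS}; see also \cite[Section 4]{SCS}.
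\begin{prop}\label{trans}
Let $F^\pm$ be uniformly elliptic, and let $v\in C(B_1)$ be bounded with $F^\pm(v)=0$ in $B_1\cap\{\pm x_n>0\}$. Assume that whenever $Q(x')+a\,x_n^+-b\,x_n^-$, with $Q$ quadratic, touches $v$ from above (below) at a point of $\{x_n=0\}$, we have $a\ge b$ ($a\le b$). Then $\|v\|_{C^{1,\bar\gamma}(B_{1/2})}\le C\|v\|_{L^\infty(B_1)}$, where $\bar\gamma\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$.
\end{prop}

\section{Uniform Lipschitz regularity (Theorem \ref{T1})}\label{s:lip}

If $u$ solves \eqref{S}, then $u(x_0+rx)/(\ell r)$ solves a system of the same type. Its operators $\frac r\ell F_i(\frac\ell rM)$ have the same ellipticity constants and satisfy \eqref{H}, and $1/\e$ is replaced by $\ell^qr^{2+q}/\e$. We call a solution \emph{normalized} if $1/\e=\Lambda$. For a normalized solution,
\begin{equation}\label{sub}
\Delta u_i\ge u_iu_j^q\quad(j\ne i),\qquad 0\le f_i\le\Lambda\bar a\,u_i\sum_{j\ne i}u_j^q .
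\end{equation}

We will divide $u$ by its own Lipschitz constant and normalize. If that constant is large, a monotonicity formula shows that the species barely overlap. Each equation then becomes a one-phase singular perturbation with a small right-hand side, in the spirit of \cite{BCN}. This forces the gradient to be small, which is a contradiction.

\subsection{Some lemmas}
The first lemma is standard, and the third is a barrier argument. Both are proved in Appendix \ref{a:bar}. The second is proved in Appendix \ref{a:mon}.

\begin{lemma}[Exponential decay]\label{decay}
Let $D$ be open, $x\in D$, and let $v\ge0$ be continuous in the closure of $D\cap B_s(x)$. Assume that $\Mp(v)\ge\Lambda\kappa^2v$ in $D\cap B_s(x)$ and $v=0$ on $\partial D\cap B_s(x)$. Then
\[
v(x)\le2n\,e^{-\kappa s/\sqrt n}\sup_{D\cap B_s(x)}v .
\]
\end{lemma}

Since $\Mp(M)\ge\Lambda\tr M$, the lemma applies in particular when $\Delta v\ge\kappa^2v$.

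\begin{lemma}[Overlap forces linear growth]\label{growth}
For every $\eta\in(0,1]$ there is $c_\eta>0$, depending only on $n,q,\eta$, with the following property. Let $R>0$, and let $u,v\in C^1(B_R)$ be nonnegative with
\[
|\nabla u|,|\nabla v|\le1,\qquad\Delta u\ge uv^q,\qquad\Delta v\ge vu^q,\qquad u(0),v(0)\ge\eta .
\]
Then $\sup_{B_R}v\ge c_\eta R$.
\end{lemma}

\begin{lemma}[Propagation of positivity]\label{pos}
For $\sigma\in(0,1]$ and $K\ge1$ there are $c_0,\mu_0>0$, depending only on $n,\lambda,\Lambda,\sigma,K$, with the following property. Let $D$ be open, let $v\ge1$ be $1$-Lipschitz in $\overline D$, and let $x\in D$, $T=v(x)$. Assume that
\[
\Mm(v)\le\mu_0e^{-\sigma v}\ \text{ in }D\cap B_{2KT}(x),\qquad v\ge T/2\ \text{ on }\partial D\cap\overline B_{2KT}(x).
\]
Then $v\ge c_0T$ in $D\cap B_{KT}(x)$.
\end{lemma}

\begin{prop}\label{small}
For every $\omega>0$ there is $\delta>0$ with the following property. Let $R>0$, and let $u$ be a normalized solution in $D$ such that each $u_i$ is $1$-Lipschitz in $\overline D$ and $u_i\le\delta R$.
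\begin{enumerate}
\item[(a)] If $D=B_R$, then $|\nabla u_i(0)|\le\omega$ for all $i$.
\item[(b)] Let $D=R\Omega$, with $\Omega$ a bounded $C^2$ domain. Assume that $u_iu_j=0$ on $\partial D$ for $i\ne j$, that $\|R^{-1}u_i(R\,\cdot)\|_{C^{1,\alpha}(\partial\Omega)}\le\delta$, and that
\begin{equation}\label{upper}
u_i(x)\le u_i(z)+\delta|x-z|\qquad\text{for }x\in\overline D,\ z\in\partial D.
\end{equation}
Then $|\nabla u_i|\le\omega$ in $D$ for all $i$.
\end{enumerate}
The number $\delta$ depends only on $\omega$ and on the parameters listed in Theorem \ref{T1}.
\end{prop}

\begin{proof}
We choose, in this order, $K\ge2$ large, $\eta\le1$ small, $R_0$ large and $\delta\le1/2$ small. In case (b), scaling shows that \eqref{E2} holds in $D$ for $r\le r_\Omega R$, with $\delta$ in place of the norm of $\phi$.

If $R\le R_0$, then $f_i\le C(\delta R_0)^{1+q}$. By \eqref{E1} and \eqref{E2}, the gradients in question are at most $C\delta+CR_0(\delta R_0)^{1+q}$, which is less than $\omega$ for small $\delta$. So assume $R>R_0$.

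\smallskip
\noindent\underline{First step:} for $i\ne j$,
\begin{equation}\label{overlap}
\min(u_i,u_j)<\eta\qquad\text{in $B_{3R/4}$ in case (a), in $D$ in case (b).}
\end{equation}
In case (a), apply Lemma \ref{growth} in $B_{R/4}(x)$ and take $\delta<c_\eta/4$. In case (b), let $z\in\partial D$ be a closest point to $x$, and let $\rho=|x-z|$. One of the two densities vanishes at $z$, say $u_j$. By \eqref{upper}, $u_j\le2\delta\rho$ in $B_\rho(x)$. Apply Lemma \ref{growth} in this ball, again with $\delta<c_\eta/4$.

\smallskip
\noindent\underline{Second step:} with $\theta=\min(1,q)$, $\sigma=\theta/(4\sqrt n)$ and $\mu=C\eta^\theta$,
\begin{equation}\label{rhs}
0\le f_i\le\mu\,e^{-\sigma(u_i+1)}\qquad\text{in $B_{R/2}$ in case (a), in $D$ in case (b).}
\end{equation}
Fix such a point $x$ and $i\ne j$. Let $t$ be the larger and $m$ the smaller of $u_i(x),u_j(x)$. We claim that
\[
m\le C\eta\,e^{-t/(2\sqrt n)}.
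\]
For $t<2$ this is \eqref{overlap}. Let $t\ge2$ and, say, $t=u_i(x)$. Then $u_i\ge1$ in $\overline D\cap B_{t/2}(x)$. In case (a) this ball lies in $B_{3R/4}$, since $t\le\delta R$. Hence $u_j<\eta$ and $\Delta u_j\ge u_j$ in $D\cap B_{t/2}(x)$. In case (b) we also have $u_j=0$ on $\partial D\cap B_{t/2}(x)$. Lemma \ref{decay} gives the claim. It follows that
\[
u_i(x)u_j(x)^q\le tm^q+t^qm\le C\eta^\theta e^{-\sigma t},
\]
and \eqref{rhs} follows from \eqref{sub}.

\smallskip
\noindent\underline{Third step:} the gradient bound. Let $x=0$ in case (a), and let $x\in D$ be arbitrary in case (b). Put $v=u_i+1$ and $T=v(x)\le\delta R+1$. For $R_0$ large and $\delta$ small, we have $4K^2T<R/2$ in case (a), and $K^2T\le r_\Omega R$ in case (b). In case (b), \eqref{upper} also gives
\[
v\ge T-4\delta K^2T\ge T/2\qquad\text{on }\partial D\cap\overline B_{4K^2T}(x).
\]
So for small $\eta$, Lemma \ref{pos} applies with $2K^2$ in place of $K$. Together with \eqref{rhs}, it yields
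\[
0\le f_i\le\mu\,e^{-\sigma c_0T}\qquad\text{in }D\cap B_{2K^2T}(x),
\]
where $c_0=c_0(K)$. If $B_{KT}(x)\subset D$, then \eqref{E1} gives
\[
|\nabla u_i(x)|\le\frac CK+C\mu KTe^{-\sigma c_0T}\le\frac CK+C(K)\mu .
\]
Otherwise we are in case (b), and there is $z\in\partial D$ with $|x-z|<KT$. Then $u_i(z)\le2KT$. By \eqref{upper}, $u_i\le3KT$ in $D\cap B_{K^2T}(z)$ if $\delta K\le1$. Now \eqref{E2} with $r=K^2T$ gives
\[
|\nabla u_i(x)|\le\frac CK+C\delta+C(K)\mu .
\]
Both bounds are at most $\omega$ by our choice of constants.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
(1) Let $N=\max_i\|u_i\|_{L^\infty(B_1)}$, and let
\[
L=\max_i\max_{|x|\le3/4}\big(\tfrac34-|x|\big)|\nabla u_i(x)|.
\]
We may assume $L>0$. Suppose that the maximum is attained at $x_0$ by $u_1$. Put $\rho=\frac12(\frac34-|x_0|)$ and $\ell=L/\rho$. Then $|\nabla u_i|\le\ell$ in $B_\rho(x_0)$ for all $i$, and $|\nabla u_1(x_0)|=\ell/2$.

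Choose $r$ with $\ell^qr^{2+q}=\Lambda\e$. Then $v(x)=u(x_0+rx)/(\ell r)$ is a normalized solution in $B_R$, where $R=\rho/r$. Its components are $1$-Lipschitz, $v_i\le(N/L)R$, and $|\nabla v_1(0)|=1/2$. Proposition \ref{small}(a) with $\omega=1/4$ gives $N/L>\delta$. Hence $L\le N/\delta$.

\smallskip
(2) Let $N=\max_i\|\phi_i\|_{C^{1,\alpha}(\partial\Omega)}$, and let $h_i$ solve $F_i(h_i)=0$ in $\Omega$, $h_i=\phi_i$ on $\partial\Omega$. Then $u_i\le h_i\le N$. By \eqref{E1} and \eqref{E2}, $h_i$ is $CN$-Lipschitz.

Let $\ell$ be the largest Lipschitz constant of the $u_i$ in $\overline\Omega$. It is finite because $u_i\in C^1(\overline\Omega)$, and we may assume that it is positive. Also $\ell\le C_\Omega\max_i\|\nabla u_i\|_{L^\infty(\Omega)}$. Take $\omega=1/(2C_\Omega)$, the corresponding $\delta$, and $r$ as above. If $CN/\ell\le\delta$, then $u(rx)/(\ell r)$ satisfies the hypotheses of Proposition \ref{small}(b) with $R=1/r$; condition \eqref{upper} comes from $u_i\le h_i$. This gives $\ell\le C_\Omega\omega\ell=\ell/2$, which is absurd. Hence $\ell\le CN/\delta$. \qed

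\section{Rate of convergence: proof of Theorem \ref{T2}}\label{s:rate}

In this section $u^\e$ solves \eqref{P} with fixed admissible data, and constants may depend on these data but not on $\e$.

\begin{lemma}\label{tail}
There are $C_1,c>0$ such that, for $i\ne j$ and $x\in\overline\Omega$,
\[
t:=u_i^\e(x)\ge C_1\e^{1/3}\quad\Longrightarrow\quad u_j^\e(x)\le2n\,t\exp\big(-c\,t^{3/2}\e^{-1/2}\big)\le t/2 .
\]
In particular, $\min(u_i^\e,u_j^\e)\le C_1\e^{1/3}$.
\end{lemma}

\begin{proof}
We may assume $x\in\Omega$. Let $L$ be the Lipschitz bound of Theorem \ref{T1}, and let $s=t/(2L)$. In $\overline\Omega\cap B_s(x)$ we have $u_i^\e\ge t/2$ and $u_j^\e\le u_j^\e(x)+t/2$. In particular $u_j^\e=0$ on $\partial\Omega\cap B_s(x)$. Lemma \ref{decay}, with $\kappa^2=t/(2\Lambda\e)$, gives
\[
u_j^\e(x)\le\theta\big(u_j^\e(x)+t/2\big),\qquad\theta=2n\exp\big(-c\,t^{3/2}\e^{-1/2}\big).
\]
If $C_1$ is large, then $\theta\le1/2$, and so $u_j^\e(x)\le\theta t$. The last assertion follows by exchanging $i$ and $j$.
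\end{proof}

For the Laplacian, overlap bounds of this order are in \cite{Z}. If $\lambda=\Lambda$ and $d=2$, then $u_1^\e-u_2^\e$ is a fixed harmonic function. The error $u_i^\e-u_i$ then equals $\min(u_1^\e,u_2^\e)=O(\e^{1/3})$, with no logarithm.

\subsection{The upper bound}
Since $\Mm$ is superadditive,
\[
\Mm(\widehat u^\e_i)\le\Mm(u_i^\e)-\sum_{j\ne i}\Mm(u_j^\e)\le0 .
\]
By Theorem \ref{T1} and Lemma \ref{tail}, a subsequence of $u^\e$ therefore converges uniformly to a solution of \eqref{L} with boundary values $\phi$. Let now $u$ be \emph{any} such solution. It suffices to prove the estimate for $u$, since the estimate implies uniqueness. We compare the densities of one solution with the functions $\widehat u_i$ of the other, as in the uniqueness proof of \cite{AB} for the Laplacian.

Let $s=C_2\e^{1/3}|\log\e|^{2/3}$. By Lemma \ref{tail}, we can fix $C_2$ so large that $\e<s^2$ and
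\begin{equation}\label{sep}
u_i^\e(x)\ge s\quad\Longrightarrow\quad\sum_{j\ne i}u_j^\e(x)\le\e .
\end{equation}
All densities are bounded by $N=\max_i\max\phi_i$, so we may assume $s\le1$. The functions
\[
U_i=(1+s)u_i^\e-\widehat u_i,\qquad V_i=(1+s)u_i-\widehat u_i^\e
\]
satisfy $\Mp(U_i)\ge0$ and $\Mp(V_i)\ge0$. Let $M$ be the largest among the maxima of $U_i$ on $\{u_i^\e\ge s\}$ and of $V_i$ on $\{u_i\ge s\}$, for $i=1,\dots,d$. (If all these sets are empty, there is nothing to prove.) We claim that
\[
M\le(N+d+4)s .
\]
Suppose not. At the points of $\partial\Omega$ in these sets, the corresponding function equals $s\phi_i\le sN$. So the maximum principle leaves two cases.

\smallskip
\noindent\underline{Case 1:} $M=U_i(x)$ and $u_i^\e(x)=s$. Then $-\widehat u_i(x)=M-(1+s)s\ge2s$, so this number equals $u_l(x)$ for some $l\ne i$. By \eqref{sep}, $-\widehat u_l^\e(x)\ge s-\e$. Hence
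\[
V_l(x)\ge(1+s)u_l(x)+s-\e=M+s\big(u_l(x)-s\big)-\e\ge M+s^2-\e>M .
\]
Since $u_l(x)\ge s$, this contradicts the definition of $M$.

\smallskip
\noindent\underline{Case 2:} $M=V_l(x)$ and $u_l(x)=s$. Then $-\widehat u_l^\e(x)=M-(1+s)s>(d+2)s$, so $u_i^\e(x)\ge s$ for some $i\ne l$. By \eqref{sep}, $u_i^\e(x)\ge M-(1+s)s-\e\ge2s$. Since $\widehat u_i(x)=-s$,
\[
U_i(x)=(1+s)u_i^\e(x)+s\ge M-s^2-\e+s\,u_i^\e(x)\ge M+s^2-\e>M,
\]
again a contradiction.

\smallskip
The claim is proved. At every point, either $u_i^\e<s$ or $u_i^\e-u_i\le U_i\le M$. Likewise, either $u_i<s$ or $u_i-u_i^\e\le V_i\le M$. This proves (1). \qed

\subsection{The lower bound}
Let $\lambda<\Lambda$ and $\Omega=\{1<|x|<2\}$. Take $(\phi_1,\phi_2)=(0,1)$ on the inner sphere and $(\phi_1,\phi_2)=(1,0)$ on the outer one. Let $(u_1^\e,u_2^\e)=(y(r),v(r))$ be a radial solution, and put
\[
w=y-v,\qquad f=\frac{yv}\e,\qquad\eta=\e^{1/3},\qquad\mathcal E=\max_i\|u_i^\e-u_i\|_{L^\infty(\Omega)} .
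\]

\noindent\underline{First step:} an equation for $w$. By the maximum principle, $y'\ge0\ge v'$. Set $a=(n-1)\lambda/\Lambda$ and $b=(n-1)\Lambda/\lambda$. Solving the two equations for the second derivatives gives
\[
v''=\frac f\lambda-\frac{b\,v'}r,\qquad y''=\frac f\lambda-\frac{a\,y'}r-g,\qquad g:=\Big(\frac1\lambda-\frac1\Lambda\Big)\min\Big(f,\frac{\lambda(n-1)y'}r\Big)\ge0 .
\]
Thus
\begin{equation}\label{ode}
w''=-\frac{a\,y'}r+\frac{b\,v'}r-g .
\end{equation}
Since $0\le y',-v'\le w'$, we have $|w''|\le Cw'$. As $w(2)-w(1)=2$, it follows that $c\le w'\le C$. Hence $w$ converges in $C^1([1,2])$ to $W=u_1-u_2$, and $W$ has a single zero $r_0\in(1,2)$.

Let $k(r)=a$ for $r>r_0$ and $k(r)=b$ for $r<r_0$, and let $\omega(r)=(r/r_0)^{k(r)}$. The equations $\Mm(u_i)=0$ in $\{u_i>0\}$ say that $(\omega W')'=0$ on each side of $r_0$. Since $W\in C^1$, this holds in all of $(1,2)$. By \eqref{ode},
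\[
(\omega w')'=\omega(E-g),\qquad E=\begin{cases}(b-a)v'/r,&r>r_0,\\(b-a)y'/r,&r<r_0.\end{cases}
\]
Both $u_1$ and $u_2$ vanish at $r_0$, so $\int_1^2|E|\le(b-a)\big(v(r_0)+y(r_0)\big)\le C\mathcal E$. Fix $0\le\chi\in C_c^\infty(1,2)$ with $\chi=1$ near $r_0$. Then
\begin{equation}\label{flux}
\int_1^2\chi\omega g=\int_1^2\chi\omega E-\int_1^2(\omega\chi')'(w-W)\le C\mathcal E .
\end{equation}

\noindent\underline{Second step:} a lower bound for $\int g$. Let $r_\e\to r_0$ be the zero of $w$, and let $m=y(r_\e)=v(r_\e)$. By Lemma \ref{tail}, $m\le C\eta$.

Let $\ell\ge\eta$ be small. Where $|r-r_\e|\le2\ell$ we have $y,v\le C\ell$. So both densities solve there a linear equation $\tr(A(x)D^2h)=V(x)h$, uniformly elliptic, with $0\le V\le C\kappa^2$ and $\kappa=(\ell/\e)^{1/2}$. Note that $1/\kappa\le\ell$. The Harnack inequality \cite[Corollary 9.25]{GT} and \eqref{E1}, in balls of radius comparable to $1/\kappa$, give
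\begin{equation}\label{logder}
|y'|\le C\kappa\,y,\qquad|v'|\le C\kappa\,v\qquad\text{for }|r-r_\e|\le\ell .
\end{equation}
Taking $\ell=\eta$, we get $c\le w'(r_\e)\le Cm/\eta$. Hence $m\ge c\eta$.

Now take $\ell=c_1\eta|\log\e|^{2/3}$, so that $\kappa\ell=c_1^{3/2}|\log\e|$. If $c_1$ is a small constant, \eqref{logder} gives $v\ge m\,\e^{1/6}$ on $I=[r_\e,r_\e+\ell]$. Also $y\ge m$ on $I$, so $f\ge c\,\e^{-1/6}$ there. Since $y'$ is bounded, for small $\e$ the minimum that defines $g$ is attained by its second entry. Thus $g\ge c\,y'$ on $I$, and
\[
\int_Ig\ge c\big(y(r_\e+\ell)-m\big)\ge c\big(w(r_\e+\ell)-m\big)\ge c\ell-C\eta\ge\frac c2\,\ell .
\]
By \eqref{flux}, $\mathcal E\ge c\,\e^{1/3}|\log\e|^{2/3}$. \qed

\section{Regularity at the free boundary: proof of Theorem \ref{T3}}\label{s:fb}

Let $\G(D)$ be the class of continuous solutions of \eqref{L} in $D$ that satisfy
\begin{equation}\label{lipG}
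\operatorname{Lip}\big(u;B_{r/2}(x)\big)\le\frac{C_0}r\sup_{B_r(x)}|u|\qquad\text{whenever }\overline B_r(x)\subset D .
\end{equation}
For a suitable $C_0(n,d,\lambda,\Lambda)$, all limits of solutions of \eqref{P} belong to this class, by \cite[Theorem 2.4]{Q} and Theorem \ref{T1}. The class is preserved by rigid motions, dilations, multiplication by positive constants and locally uniform limits. For $u\in\G$, each $u_i$ is subharmonic, and $\Mm(u_i)=0$ in $\{u_i>0\}$.

\subsection{Some lemmas}
We use the linearization method of De Silva \cite{DS}, which was applied to two species in \cite{CMST}. The point here is that the remaining species are quadratically small. For the Laplacian, their absence near regular points is the clean-up lemma of \cite{CKL}.

\begin{lemma}[Flatness]\label{flat}
There are universal $\gamma_0,\tau_0\in(0,1/2)$ and $C$ with the following property. Let $u\in\G(B_1)$, $u(0)=0$, $p\neq0$, and $\sup_{B_1}|u-P_p^{ij}|\le\tau_0|p|$. Then there is $p_0$ such that $|p_0-p|\le|p|/2$ and
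\[
|u(x)-P^{ij}_{p_0}(x)|\le C|p|\,|x|^{1+\gamma_0}\qquad\text{in }B_1 .
\]
\end{lemma}

\begin{proof}
Take $(i,j)=(1,2)$ and omit these indices. Put $w=u_1-u_2$ and $z=\sum_{l\ge3}u_l$, so that
\[
|u-P_p|=|w-p\cdot x|+z .
\]
Let $\gamma_0=\bar\gamma/2$, with $\bar\gamma$ from Proposition \ref{trans}. We show that there are universal $\rho\in(0,1/4)$ and $C$ such that, for all small $\tau$, the bound $\sup_{B_1}|u-P_p|\le\tau|p|$ implies
\begin{equation}\label{improve}
\sup_{B_\rho}|u-P_{p'}|\le\tau\rho^{1+\gamma_0}|p'|\qquad\text{for some $p'$ with }|p'-p|\le C\tau|p| .
\end{equation}
The lemma follows by iterating \eqref{improve} in the balls $B_{\rho^k}$ and summing the changes of $p$.

We may assume that $p$ is the last coordinate vector. Suppose that \eqref{improve} fails along a sequence of solutions with $\tau\to0$. The function $z$ is subharmonic and $z\le\tau$. Where $z>0$ we have $w=0$, and hence $|x_n|\le\tau$. By the mean value inequality, $z\le C\tau^2$ in $B_{3/4}$.

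Let $v_\tau=(w-x_n)/\tau$, so that $|v_\tau|\le1$. Since $\widehat u_1=w-z$ and $\widehat u_2=-w-z$,
\[
\Mm(v_\tau-z/\tau)\le0\le\Mp(v_\tau+z/\tau).
\]
In a ball $B_r(x)\subset B_{3/4}$, the functions
\[
v_\tau-\inf_{B_r(x)}v_\tau-z/\tau+C\tau\qquad\text{and}\qquad\sup_{B_r(x)}v_\tau-v_\tau-z/\tau+C\tau
\]
are therefore nonnegative supersolutions. One of them is at least $\frac12\osc_{B_r(x)}v_\tau$ on half of $B_{r/2}(x)$. The weak Harnack inequality gives
\[
\osc_{B_{r/2}(x)}v_\tau\le\theta\osc_{B_r(x)}v_\tau+C\tau
\]
with a universal $\theta<1$. Hence a subsequence of $v_\tau$ converges locally uniformly in $B_{3/4}$ to a continuous function $v$. It satisfies $v(0)=0$, $|v|\le1$ and $\Mm(v)\le0\le\Mp(v)$. Moreover, $w=u_1>0$ in $\{x_n>\tau\}$ and $w=-u_2<0$ in $\{x_n<-\tau\}$. So $\Mm(v)=0$ in $\{x_n>0\}$ and $\Mp(v)=0$ in $\{x_n<0\}$.

Suppose that $Q(x')+a\,x_n^+-b\,x_n^-$ touches $v$ from above at a point of $\{x_n=0\}$, with $a<b$. Then so does $Q(x')+\frac{a+b}2x_n-Kx_n^2$, locally, for every $K$. This contradicts $\Mp(v)\ge0$. Touching from below is treated in the same way. Proposition \ref{trans} now gives $|\nabla v(0)|\le C$ and $|v(x)-\nabla v(0)\cdot x|\le C|x|^{1+\bar\gamma}$ in $B_{1/4}$. With $p'=p+\tau\nabla v(0)$ we obtain
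\[
\sup_{B_\rho}|u-P_{p'}|\le\tau\big(C\rho^{1+\bar\gamma}+o(1)\big).
\]
If $\rho$ was fixed with $C\rho^{\gamma_0}\le1/2$, then \eqref{improve} holds for small $\tau$, a contradiction.
\end{proof}

\begin{lemma}[Dichotomy]\label{dich}
There is a universal $r_*\in(0,1/2)$ with the following property. If $u\in\G(B_1)$, $u(0)=0$ and $|u|\le1$, then for some $r\in[r_*,1/2]$ one of the following holds:
\begin{enumerate}
\item[(i)] $\sup_{B_r}|u|<r/2$;
\item[(ii)] $\sup_{B_r}|u-P_p^{ij}|<\tau_0|p|\,r$ for some $i\ne j$ and $p\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lipG}, these functions $u$ form a compact set for locally uniform convergence. For fixed $r$, conditions (i) and (ii) are open. So it suffices to show that each $u$ satisfies (i) or (ii) for some $r\in(0,1/2]$.

Suppose that (i) never holds. Along a sequence $r_k\to0$, the uniformly Lipschitz functions $u^k(x)=u(r_kx)/r_k$ converge locally uniformly to some $U\in\G(\R^n)$, with $U(0)=0$ and $U\not\equiv0$. If $U_i$ were the only nontrivial component, then $U_i=\widehat U_i$ would violate the strong minimum principle. So there are two nontrivial components $U_i$ and $U_j$.

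The measures $\Delta u_l^k$ are nonnegative and locally uniformly bounded. Testing $\Delta(u_l^k-U_l)$ against $u_l^k-U_l$ times a cutoff shows that $\nabla u_l^k\to\nabla U_l$ in $L^2_{\rm loc}$. The gradients are also uniformly bounded. Hence the functional \eqref{ACF} of the pair $(U_i,U_j)$ equals, at every radius, the limit $J(0^+)$ for the pair $(u_i,u_j)$. It is positive, since $U_i$ and $U_j$ are not constant. Therefore $U_i=a(x\cdot e)^+$ and $U_j=b(x\cdot e)^-$, and the other components vanish.

The supersolutions $\widehat U_i$ and $\widehat U_j$ cannot have a convex corner, so $a=b$. Thus $U=P^{ij}_{ae}$, and (ii) holds with $r=r_k$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
(1) We may assume $x_0=0$, $R=1$ and $|u|\le1$. Choose $\gamma\in(0,\gamma_0]$ with $r_*^\gamma\ge1/2$. Apply Lemma \ref{dich} repeatedly to the rescalings of $u$, for as long as (i) holds. We obtain radii $s_0=1,s_1,\dots$ with
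\[
r_*\le s_{k+1}/s_k\le1/2,\qquad\sup_{B_{s_k}}|u|\le2^{-k}s_k\le s_k^{1+\gamma}.
\]
If the process never stops, then $|u(x)|\le C|x|^{1+\gamma}$, and we take $p=0$.

Otherwise there are $k$ and $s\in[r_*s_k,s_k/2]$ such that $\sup_{B_s}|u-P^{ij}_p|\le\tau_0|p|s$ for some $p\neq0$. Then $|p|\le Cs^\gamma$, and $|u(x)|\le C|x|^{1+\gamma}$ for $|x|\ge s$. Lemma \ref{flat} gives $p_0$ with $|p_0|\le Cs^\gamma$ and
\[
|u(x)-P^{ij}_{p_0}(x)|\le Cs^{1+\gamma}(|x|/s)^{1+\gamma_0}\le C|x|^{1+\gamma}\qquad\text{in }B_s .
\]
For $|x|\ge s$, the same bound holds for $|u|$ and $|P^{ij}_{p_0}|$ separately.

\smallskip
(2) Let $0$ be a regular point. By (1), after rescaling we have $|p|=1$ and $\sup_{B_1}|u-P_p^{ij}|\le\tau_0/4$. Put $w=u_i-u_j$ and $z=\sum_{l\ne i,j}u_l$. If $y\in Z\cap B_{1/2}$, then $|p\cdot y|\le\tau_0/4$, so Lemma \ref{flat} applies in $B_{1/2}(y)$. It gives $p_y$ with $|p_y|\ge1/2$ and
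\begin{equation}\label{exp}
|w(x)-p_y\cdot(x-y)|+z(x)\le C|x-y|^{1+\gamma}\qquad\text{in }B_{1/2}(y).
\end{equation}

Suppose that $u_l(x)>0$ for some $l\ne i,j$ and $x\in B_{1/4}$. Let $y$ be a closest point to $x$ in $\{u_l=0\}$. Then $y\in Z\cap B_{1/2}$. By the Hopf lemma, $u_l$ grows linearly from $y$, which contradicts \eqref{exp}. So $z=0$ in $B_{1/4}$, and there $Z=\{w=0\}$.

By \eqref{exp}, $|p_y-p_{y'}|\le C|y-y'|^\gamma$ for $y,y'\in Z\cap B_{1/8}$. Let $x\notin Z$ be close to $0$, let $y$ be a closest point of $Z$, and put $\rho=|x-y|$. In $B_\rho(x)$, the function $w-p_y\cdot(\,\cdot-y)$ solves one of the two Pucci equations and is bounded by $C\rho^{1+\gamma}$. Interior estimates give
\[
|\nabla w(x)-p_y|\le C\rho^\gamma,\qquad[\nabla w]_{C^{\gamma}(B_{\rho/2}(x))}\le C .
\]
These bounds show that $w\in C^{1,\gamma}$ near $0$, with $\nabla w(y)=p_y\neq0$ on $Z$.

Finally, every neighborhood of a point of $\Omega\cap\partial\{|u|>0\}$ contains a point of $Z$ that is touched by a ball inside some $\{u_l>0\}$. By the Hopf lemma and (1), such a point is regular.

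\smallskip
(3) Let $n=2$, let $\zeta=x_1+\mathrm ix_2$, and let $\Sigma$ be the singular set. It is closed in $\Omega$, by (2). Near each point of $\Omega\setminus\Sigma$, let $w$ denote the positive density, or the difference $u_i-u_j$ from (2). Up to sign, these local definitions agree. So we can define the Hopf differential
\[
\Phi=(\partial_\zeta w)^2\ \text{ in }\Omega\setminus\Sigma,\qquad\Phi=0\ \text{ on }\Sigma .
\]
If $x_0\in\Sigma$, then (1) and \eqref{lipG} give $|\Phi|\le Cr^{2\gamma}$ in $B_r(x_0)$ for small $r$. Hence $\Phi$ is continuous in $\Omega$.

Off $Z$, the function $w$ is $C^2$ and solves $\tr(A(x)D^2w)=0$, where $A$ is measurable with eigenvalues in $[\lambda,\Lambda]$. We claim that $w\in W^{2,2}$ near each regular point. Take a small disc $B$ around it. There is $\widetilde w\in W^{2,2}_{\rm loc}(B)\cap C^1(B)\cap C(\overline B)$ with $\tr(AD^2\widetilde w)=0$ a.e.\ and $\widetilde w=w$ on $\partial B$. This follows by mollifying $A$ and using the planar estimates of \cite[Chapter 12]{GT}.

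For $t>0$, consider $\pm(w-\widetilde w)+t|w|$. It is a strong solution in $B\setminus Z$. It has no local maximum on $Z\cap B$, because $w-\widetilde w$ is $C^1$ and $|w|$ has a convex corner there. By the Alexandrov maximum principle, its maximum is attained on $\partial B$. Letting $t\to0$ gives $w=\widetilde w$, which proves the claim.

The equation implies $|w_{\zeta\bar\zeta}|\le\frac{\Lambda-\lambda}{\Lambda+\lambda}|w_{\zeta\zeta}|$ a.e. Therefore $\Phi\in W^{1,2}_{\rm loc}(\Omega\setminus\Sigma)$, and
\[
\Phi_{\bar\zeta}=\mu\,\Phi_\zeta\quad\text{in }\Omega\setminus\Sigma,\qquad|\mu|\le\frac{\Lambda-\lambda}{\Lambda+\lambda}<1 .
\]
Extend $\mu$ by zero, and let $\chi$ be a quasiconformal homeomorphism of the plane with $\chi_{\bar\zeta}=\mu\chi_\zeta$. By Stoilow factorization \cite[Chapter 5]{AIM}, the continuous function $\Phi\circ\chi^{-1}$ is holomorphic wherever it is not zero. By Rad\'o's theorem, it is holomorphic in $\chi(\Omega)$.

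If $\Phi\equiv0$, there are no regular points, and then $Z$ is empty by (2) and the connectedness of $\Omega$. Otherwise the zeros of $\Phi$ are isolated. In both cases $\Sigma$ is discrete.

Let $\Sigma\cap\overline B_{2r}(x_0)=\{x_0\}$, with $\overline B_{2r}(x_0)\subset\Omega$. In the punctured disc, $Z$ is a closed embedded $C^1$ curve, possibly disconnected. The set $Z\cap B_{2r}(x_0)$ contains no Jordan curve: by the maximum principle $u$ would vanish inside it, and $\Sigma$ would have interior points. So each component is an arc with at least one end tending to $\partial B_{2r}(x_0)$, and the other end tends to $\partial B_{2r}(x_0)$ or to $x_0$. The components that enter $B_r(x_0)$ meet the compact set $Z\cap\partial B_r(x_0)$, so there are finitely many of them. Those that do not end at $x_0$ stay away from it. \qed

\section{The maximal operator: proof of Theorem \ref{T4}}\label{s:ex}

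It suffices to treat $n=4$, since we can then add dummy variables. Write $x=(x',x'')\in\R^2\times\R^2$, and let
\[
Q(x)=|x'|^2-|x''|^2,\qquad S(x',x'')=(x'',x'),\qquad\mathcal C=B_1\cap\{Q>0\}.
\]
To a continuous, $O(2)\times O(2)$-invariant function $y$ with $0\le y\le1$, associate the solution $\widetilde y$ of
\[
\Mp(\widetilde y)=\frac1\e\,(y\circ S)\,\widetilde y\ \text{ in }B_1,\qquad\widetilde y=Q^+\ \text{ on }\partial B_1 .
\]
As recalled in Section \ref{s:main}, this map has a fixed point $u_1^\e$. With $u_2^\e=u_1^\e\circ S$ we obtain a solution of the system.

The function $w^\e=u_1^\e-u_2^\e$ satisfies $\Mm(w^\e)\le0\le\Mp(w^\e)$. It equals $Q$ on $\partial B_1$, and by symmetry it vanishes on $\{Q=0\}$. The global H\"older estimate gives $w^\e\to w$ uniformly in $\overline B_1$ along a sequence. By the strong minimum principle, $w>0$ in $\mathcal C$.

We check that $u_1^\e\to w^+$ locally uniformly, and hence $u_2^\e\to w^-$. Clearly $u_1^\e\ge(w^\e)^+$. Fix $t>0$. For $x$ in a compact set, there is $s>0$, independent of $x$ and $\e$, such that $w^\e\le w^\e(x)^++t$ in $B_s(x)$. Where $h=(u_1^\e-w^\e(x)^+-2t)^+$ is positive in this ball, we have $u_2^\e\ge t$. So $\Mp(h)\ge th/\e$ in $B_s(x)$, and $h(x)\to0$ uniformly by Lemma \ref{decay}.

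On compact subsets of $\mathcal C$ we have $u_1^\e\ge c>0$, so $u_2^\e/\e\to0$ locally uniformly, again by Lemma \ref{decay}. Therefore $\Mp(w)=0$ in $\mathcal C$.

Let $\psi=|x|^{\beta-2}Q$. Then $\psi=w$ on $\partial\mathcal C$. In $\mathcal C$,
\[
\Delta\psi=\big(\beta(\beta+2)-8\big)|x|^{\beta-4}Q\ge-8|x|^{\beta-2}.
\]
The eigenvalue of $D^2\psi$ in the direction of rotation of $x'$ is
\[
\frac1{|x'|}\frac{\partial\psi}{\partial|x'|}=|x|^{\beta-2}\Big(2-(2-\beta)\frac Q{|x|^2}\Big)\ge\beta|x|^{\beta-2}.
\]
Since $\Mp(M)=\lambda\tr M+(\Lambda-\lambda)\sum_ke_k^+$, we get
\[
\Mp(\psi)\ge\big((\Lambda-\lambda)\beta-8\lambda\big)|x|^{\beta-2}\ge0\qquad\text{in }\mathcal C .
\]
By comparison, $w\ge\psi$ in $\mathcal C$. Thus $u_1(t,0,0,0)\ge t^\beta$, while $u_1(0)=0$. \qed

\appendix

\section{A monotonicity formula: proof of Lemma \ref{growth}}\label{a:mon}

Versions of the Alt--Caffarelli--Friedman formula that include the interaction term appear in \cite{CTV,SZ,Z}. The version below follows directly from \eqref{FH}, and needs no comparison between the sizes of the two densities.

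Since $v(0)\ge\eta$, we may assume that $R$ is large in terms of $n,q,\eta$. If $u(0)>R$, then $u\ge1$ in $B_{R/2}$. Lemma \ref{decay} then gives $\sup_{B_R}v\ge\frac\eta{2n}e^{R/(2\sqrt n)}$, and we are done. So assume that $u\le2R$ in $B_R$. By adding a dummy variable, we may also assume $n\ge3$.

Define
\[
I_u(r)=\int_{B_r}\frac{|\nabla u|^2+u^2v^q}{|x|^{n-2}},\qquad H_u(r)=\fint_{\partial B_r}u^2,
\]
and define $I_v,H_v$ by exchanging $u$ and $v$. By subharmonicity, $H_u,H_v\ge\eta^2$. Integrating $\Delta(u^2/2)\ge|\nabla u|^2+u^2v^q$ against $|x|^{2-n}$ gives
\begin{equation}\label{green}
I_u(r)\le r^{2-n}\int_{\partial B_r}\Big(u\,\partial_ru+\frac{n-2}{2r}u^2\Big)=c_n\big(rH_u'(r)+(n-2)H_u(r)\big).
\end{equation}
Averaging over $r\in(R/2,R)$, we find
\begin{equation}\label{top}
I_u(R/2)\le C\sup_{B_R}u^2,\qquad I_v(R/2)\le C\sup_{B_R}v^2 .
\end{equation}

Let $\nabla_\tau$ be the tangential gradient. Define $\nu_u=\nu_u(r)\ge0$ by
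\[
\nu_u(\nu_u+n-2)=\frac{r^2}{H_u(r)}\fint_{\partial B_r}\big(|\nabla_\tau u|^2+u^2v^q\big),
\]
and define $\nu_v$ similarly. Since $(\partial_ru)^2+\nu_u^2u^2/r^2\ge2\nu_uu\,\partial_ru/r$, inequality \eqref{green} yields
\begin{equation}\label{diff}
rI_u'\ge2\nu_uI_u,\qquad rI_v'\ge2\nu_vI_v .
\end{equation}

Put $t=t(r)=(r^2\eta^q)^{-1/(3+q)}$, and fix $r_0\ge1$ with $t(r_0)\le1/2$. We claim that
\begin{equation}\label{sum}
\nu_u+\nu_v\ge2-Ct\qquad\text{for }r_0\le r<R .
\end{equation}
We may assume $\nu_u,\nu_v\le2$. On the unit sphere, with normalized measure, consider
\[
\varphi=\frac{u(r\,\cdot)}{\sqrt{H_u(r)}},\qquad\psi=\frac{v(r\,\cdot)}{\sqrt{H_v(r)}},\qquad E=\{\varphi>t\},\qquad G=\{\psi>t\}.
\]
Both functions have $L^2$ norm one. Since $H_v\ge\eta^2$,
\[
\fint\big(|\nabla_\tau\varphi|^2+r^2\eta^q\varphi^2\psi^q\big)\le\nu_u(\nu_u+n-2)\le2n .
\]
Hence $|E\cap G|\le2n/(r^2\eta^qt^{2+q})=2nt$. Also $\|(\varphi-t)^+\|_{L^2}\ge1-t$. Using $(\varphi-t)^+$ as a test function gives $\lambda_1(E)\le(1-t)^{-2}\nu_u(\nu_u+n-2)$, and so $\nu(E)\le(1-t)^{-2}\nu_u$. The same holds for $G$ and $\nu_v$. By \eqref{FH},
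\[
\nu_u+\nu_v\ge2(1-t)^2\big(2-|E|-|G|\big)\ge2(1-t)^2(1-2nt),
\]
which proves \eqref{sum}.

Let $\widetilde J(r)=r^{-4}I_u(r)I_v(r)$. By \eqref{diff} and \eqref{sum}, $(\log\widetilde J)'\ge-Ct(r)/r$ for $r\ge r_0$, and the right-hand side is integrable on $(r_0,\infty)$. Hence $\widetilde J(R/2)\ge c\,\widetilde J(r_0)$. Since $u,v\ge\eta/2$ in $B_{\eta/2}$, we have $\widetilde J(r_0)\ge c(\eta)>0$. Now \eqref{top} gives
\[
\sup_{B_R}u\cdot\sup_{B_R}v\ge c(\eta)R^2 .
\]
The lemma follows, because $u\le2R$. \qed

\section{Barriers}\label{a:bar}

\begin{proof}[Proof of Lemma \ref{decay}]
Take $x=0$. The convex function $b(y)=\sum_k\cosh(\kappa y_k)$ satisfies $\Mp(b)=\Lambda\kappa^2b$ and $b(0)=n$. On $\partial B_s$ we have $b\ge\frac12e^{\kappa s/\sqrt n}$. So $v-2e^{-\kappa s/\sqrt n}(\sup v)\,b$ is nonpositive on the boundary of $D\cap B_s$. By the equation, it has no positive interior maximum.
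\end{proof}

\begin{proof}[Proof of Lemma \ref{pos}]
Take $x=0$ and $m=\Lambda(n-1)/\lambda$. In the ring $\mathcal R=\{T/2<|y|<2KT\}$, let
\[
\psi(y)=c\,T\big((|y|/T)^{-m}-(2K)^{-m}\big),
\]
with $c$ chosen so that $\psi=T/4$ on the inner sphere. Then $\Mm(\psi)\ge0$ and $|\nabla\psi|\ge c_1$ in $\mathcal R$, and $\psi\ge c_1T$ for $|y|\le KT$. Here $c_1>0$ does not depend on $T$.

For $t\ge0$, let $G(t)=t-\sigma^{-1}(1-e^{-\sigma t/2})$. Then
\[
G'>0,\qquad\frac t2\le G(t)\le t,\qquad G''(t)=\frac\sigma4e^{-\sigma t/2}\ge\frac\sigma4e^{-\sigma G(t)} .
\]
Consider the functions $b_s=G\big((\psi-s)^+\big)$ for $s\ge0$. They vanish for large $s$. They satisfy $b_s<v$ on the boundary of $D\cap\mathcal R$. Indeed, $b_s=0$ on the outer sphere, while $b_s\le T/4$ and $v\ge T/2$ on the rest of that boundary.

Suppose that $b_0>v$ somewhere in $D\cap\mathcal R$. Then for some $s>0$, the function $b_s$ touches $v$ from below at an interior point $y$. There $b_s=v\ge1$, so $b_s$ is smooth near $y$, and
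\[
\Mm(b_s)(y)\ge G'\,\Mm(\psi)+\lambda G''|\nabla\psi|^2\ge\frac{\lambda\sigma c_1^2}4e^{-\sigma v(y)} .
\]
This is impossible if $\mu_0=\lambda\sigma c_1^2/8$. Hence $v\ge b_0\ge\psi/2$ in $D\cap\mathcal R$. Since also $v\ge T/2$ in $D\cap\overline B_{T/2}$, the lemma holds with $c_0=\min(c_1,1)/2$.
\end{proof}

\end{document}
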